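\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\ini}{in}

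\begin{document}

\title{Covariants of commuting matrices and the $n!$ theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every rational representation of $GL_n$ defines a sheaf of covariants on the Hilbert scheme of $n$ points in the plane. Kostant's freeness theorem describes these sheaves on an open chart, and one of them is the Procesi bundle of Haiman's $n!$ theorem. We prove that all of them are vector bundles if and only if $n\le 5$. For arbitrary $n$ they are free at every subscheme without a triple point, while at an ideal with four or more local generators some of them are not. The main tool is a Cohen--Macaulay theorem for the family of conjugacy classes of commuting pairs. As an application we show that the two--variable fusion product of six fundamental modules is not determined by the limit subscheme of the six points.
\end{abstract}
\maketitle

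\section{Introduction}

Let $G=GL_n(\C)$ with Lie algebra $\g$, diagonal torus $T$ and vector representation $E$. For a finite--dimensional rational $G$--module $V$, the module of covariants $(\C[\g]\otimes V)^G$ is free of rank $\dim V^T$ over $\C[\g]^G$ by a theorem of Kostant \cite{Ko63}. In geometric terms, the closures of the regular conjugacy classes form a flat family. A matrix is a module over $\C[x]$, and the base of this family is the Hilbert scheme of $n$ points on the line. We consider the same situation for the ring $R=\C[x,y]$. The base is now the Hilbert scheme $H_n$ of ideals $I\subset R$ of colength $n$, and it carries the tautological bundle of algebras $\cB$ with fibres $R/I$. Let $V(\cB)$ be the vector bundle associated to $\cB$ and $V$. Multiplication makes $\cB$ a Lie subalgebra of $\mathcal End(\cB)$, so that $\cB$ acts on $V(\cB)$. The \emph{sheaf of covariants} is
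$$
\cM(V)=\ker\big(V(\cB)\longrightarrow \cB^*\otimes V(\cB)\big).
$$
It is a reflexive sheaf of rank $\dim V^T$ on $H_n$.

Two cases are well understood. On the chart where $x$ generates $R/I$, the sheaf $\cM(V)$ is a pull--back of Kostant's module and is therefore free for every $V$. For $V=E^{\otimes n}\otimes\det^{-1}$ it is locally free on all of $H_n$, since it is the Procesi bundle of Haiman's $n!$ theorem \cite{Ha01}. Ginzburg gave another construction of this bundle by means of Hodge modules and studied the covariants of commuting pairs for representations which are small in the sense of Broer (see \cite{Bro95,Gi12}). Two--variable versions of the nilpotent cone and of the generalized exponents were considered earlier in terms of principal nilpotent pairs (see \cite{Gi00,KT03}).

These results leave the following questions open. Do the theorems of Kostant and Haiman have a common generalization, that is, is $\cM(V)$ a vector bundle for every $V$? When $n$ points in the plane collide, is the limit of the corresponding conjugacy classes determined by the limit subscheme? We have not seen either question recorded as a conjecture. We answer both for every $n$. The first step is to show that they are equivalent, point by point, to a dimension count. Let $\cZ\subset H_n\times\g^2$ be the closure of the set of pairs $(I,M)$ where $M$ is a commuting pair isomorphic to $R/I$ as an $R$--module, and let $\cZ_I$ be its fibre over $I$. Smoothings and their limits are defined in Section~\ref{s34}.

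\begin{thm}
The normalization of $\cZ$ is Cohen--Macaulay. For $I\in H_n$ the following are equivalent.
\begin{enumerate}
\item The sheaf $\cM(V)$ is free at $I$ for every $V$.
\item The fibre $\cZ_I$ has dimension $n^2-n$.
\item All smoothings of $I$ give the same limit of conjugacy classes.
\end{enumerate}
\end{thm}

The Cohen--Macaulay property is proved by the method of \cite{Gi12}, which uses a Hodge module on the product of $\g$ and a Cartan subalgebra; here the Hodge module lives on $\g\times\g$. The second step is to estimate the fibres. Let $\m_P\subset R$ be the maximal ideal of a point $P\in\C^2$.

\begin{thm}
Let $I\in H_n$.
\begin{enumerate}
\item If $I\not\subset\m_P^3$ for all $P$, then $\cM(V)$ is free at $I$ for every $V$.
\item If $\dim I/\m_PI\ge4$ for some $P$, then $\cM(V)$ is not free at $I$ for some $V$.
\item The sheaves $\cM(V)$ on $H_n$ are all vector bundles if and only if $n\le5$.
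\end{enumerate}
\end{thm}

Part (1) applies, for every $n$, to the monomial ideals of hooks and of diagrams with two rows or two columns. The failure for $n=6$ has a consequence for the fusion products of Feigin and Loktev \cite{FL99}, taken in two variables. For the vector representation of $\mathfrak{sl}_r$, the $n!$ theorem implies that such a product only depends on the limit subscheme of the evaluation points (compare \cite{KM26}). This does not extend to the other fundamental modules.

\begin{thm}
There are $k\ge1$ and two sets of six points in $\C^2$, neither of which lies on a conic, such that the corresponding fusion products of six copies of $\bigwedge^k\C^{2k}$ are not isomorphic as $\mathfrak{sl}_{2k}\otimes R$--modules.
\end{thm}

Section~\ref{sec2} fixes the notation and lists the results that we quote. In Section~\ref{sec3} we study the variety $\cZ$ and prove the first theorem. Section~\ref{sec4} contains the dimension estimates and the application to fusion products.

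\section{Preliminaries}\label{sec2}

\subsection{}\label{s21}
All varieties are complex, and $V$ always denotes a finite--dimensional rational $G$--module. We write $R_d$ for the forms of degree $d$ in $R$ and put $\m=(x,y)$. Let $\cC\subset\g^2$ be the variety of commuting pairs with its reduced structure. A point $M=(X,Y)$ of $\cC$ is regarded as an $R$--module structure on $E$.

The Hilbert scheme $H=H_n$ is smooth and irreducible of dimension $2n$, and the radical ideals form a dense open subset \cite{Fo68}. Let $\cC^\circ\subset\cC$ be the open set of cyclic modules. The pairs $(M,v)$, with $v$ a generator of $M$, form an open subset of $\cC^\circ\times E$, which is the frame bundle of $\cB$ (see \cite[Chapter 1]{Na99}). It follows that $\cC^\circ$ is smooth and irreducible of dimension $n^2+n$ and that
$$
q:\cC^\circ\longrightarrow H,\qquad M\mapsto\operatorname{Ann}M,
$$
is smooth and surjective. Its fibres are conjugacy classes of dimension $n^2-n$.

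\subsection{}\label{s22}
An $R$--module $M$ of dimension $n$ has a support cycle $\cyc M\in S^n\C^2$. This defines morphisms $\cC\to S^n\C^2$ and $H\to S^n\C^2$. The punctual Hilbert scheme of length $m$ is irreducible of dimension $m-1$ by \cite{Bri77}, and the variety of commuting nilpotent pairs of size $m$ is irreducible of dimension $m^2-1$ by \cite{Ba01}. Splitting a module according to its support gives the following.

\begin{prop}
Over a cycle with exactly $\ell$ distinct points, the fibres of $H$ and of $\cC$ are irreducible of dimension $n-\ell$ and $n^2-\ell$ respectively. These cycles form a subset of dimension $2\ell$.
\end{prop}

\subsection{}\label{s23}
A section of $V(\cB)$ is a $G$--equivariant $V$--valued function of the pair $(M,v)$. Two generators of $M\cong R/I$ differ by a unit of $R/I$, and the group of units is connected with Lie algebra $R/I$. Hence the function is independent of $v$ exactly when the section is killed by $\cB$. For an open set $U\subset H$ this means that $\Gamma(U,\cM(V))=(\cO(q^{-1}U)\otimes V)^G$, and therefore
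\begin{equation}\label{isotypic}
\cO(q^{-1}U)\cong\bigoplus_{V\text{ simple}}V^*\otimes\Gamma(U,\cM(V))
\end{equation}
as $\cO(U)$--modules. For the trivial representation we have $\cM(\C)=\cO_H$.

\subsection{}\label{s24}
The isospectral Hilbert scheme $\mathcal X_n$ is the reduced fibre product of $H$ and $(\C^2)^n$ over $S^n\C^2$. If $I\in H$ is a monomial ideal and $f_1,\dots,f_n$ are the monomials outside $I$, we put $\Delta_I=\det(f_j(x_i,y_i))$. We shall use the $n!$ theorem in the form below (see \cite[Section 3]{Ha01}).

\begin{thm}
The scheme--theoretic fibre of $\mathcal X_n\to H$ over a monomial ideal $I$ is the subscheme of $(\C^2)^n$ defined by those polynomials which, viewed as differential operators, annihilate $\Delta_I$.
\end{thm}

\subsection{}\label{s25}
Let $S$ be an irreducible closed subvariety of a smooth variety $N$, and let $\IC_S$ be the simple $\mathcal D_N$--module attached to the trivial local system on the smooth part of $S$. We need two facts.

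First, $\IC_S$ underlies a pure Hodge module, and its associated graded for the Hodge filtration is a coherent Cohen--Macaulay sheaf on $T^*N$ (see \cite[Lemme 5.1.13]{Sa88} and \cite{Sa90}). The support of this sheaf is the characteristic variety, which has pure dimension $\dim N$. Over an open set on which $S$ is smooth, the sheaf is the line bundle on the conormal bundle of $S$ obtained by pulling back the determinant of the normal bundle.

Second, let $\pi:\widetilde S\to N$ be a projective morphism of smooth varieties. By \cite[Theorem 4.2]{Ka76}, the characteristic variety of each cohomology module of $\pi_+\cO_{\widetilde S}$ lies in
\begin{equation}\label{estimate}
\big\{\zeta\in T^*_{\pi(s)}N\mid s\in\widetilde S,\ \zeta\circ d\pi_s=0\big\}.
\end{equation}

\section{Conjugacy classes and a criterion for freeness}\label{sec3}

We first show that the sum of the sheaves $\cM(V)$ is the coordinate ring of a Cohen--Macaulay variety over $H$. Freeness then becomes a question about the dimension of the fibres.

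\subsection{}\label{s31}
Let $\cZ^\circ\subset H\times\cC$ be the graph of $q$, let $\cZ$ be its closure and let $p:\cZ\to H$ be the projection. Thus $\cZ$ is irreducible of dimension $n^2+n$ and $p$ is affine. Every $(I,M)\in\cZ$ satisfies
\begin{equation}\label{closed}
IM=0,\qquad \cyc M=\cyc R/I,
\end{equation}
because these conditions are closed. If $M$ is cyclic they force $M\cong R/I$, so $\cZ^\circ$ is open in $\cZ$. We view $\cZ_I=p^{-1}(I)$ as a closed $G$--stable subset of $\cC$.

\begin{lem}
The complement of $\cZ^\circ$ in $\cZ$ has codimension at least two.
\end{lem}

\begin{proof}
Suppose first that all local rings of $R/I$ have embedding dimension at most one. Then $R/I\cong\C[t]/(f)$ for a monic polynomial $f$ of degree $n$. By \eqref{closed}, the action of $t$ embeds $\cZ_I$ into the set of matrices with characteristic polynomial $f$. This set is a finite union of conjugacy classes, and the non--regular ones have dimension at most $n^2-n-2$. Such ideals therefore contribute a set of dimension at most $2n+n^2-n-2$ to $\cZ\setminus\cZ^\circ$.

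Otherwise $R/I$ has a local ring of some length $m$ and embedding dimension two, say at $P$. This local ring is killed by $\m_P^{m-1}$, and by \eqref{closed} so is the summand of $M$ supported at $P$. In each of the two irreducible fibres of Proposition~\ref{s22} this is a proper closed condition. Over the cycles with $\ell$ distinct points we obtain a set of dimension at most
$$
2\ell+(n-\ell-1)+(n^2-\ell-1)=n^2+n-2.\qedhere
$$
\end{proof}

Let $\widetilde\cZ$ be the normalization of $\cZ$ and $\tilde p:\widetilde\cZ\to H$ the induced morphism. Since $\cZ^\circ\cong\cC^\circ$ is smooth, the lemma gives
\begin{equation}\label{hartogs}
\cO(\tilde p^{-1}U)=\cO(q^{-1}U)\quad\text{for every open }U\subset H.
\end{equation}

\subsection{}\label{s32}
Let $S\subset\g\times\g$ be the set of pairs $(X,X')$ with the same characteristic polynomial. We identify $T^*(\g\times\g)$ with $\g^2\times\g^2$ by letting $(X,Y;X',Y')$ be the covector
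$$
(A,A')\mapsto\tr(YA)-\tr(Y'A')\quad\text{at the point }(X,X').
$$
Let $\widetilde S$ be the variety of quadruples $(F,X,F',X')$, where $F$ and $F'$ are complete flags stable under $X$ and $X'$ respectively and the two ordered lists of eigenvalues agree. It is a vector bundle over the square of the flag variety, and the projection $\pi:\widetilde S\to\g\times\g$ is projective with image $S$. In particular $S$ is irreducible.

Where $X$ is regular, the $n$ equations $\tr X^j=\tr X'^j$, $1\le j\le n$, have independent differentials. This part of $S$ is thus smooth with trivial normal bundle, and its conormal bundle is
$$
L^{\rm reg}=\big\{(X,f(X);X',f(X'))\mid (X,X')\in S,\ X\text{ regular},\ \deg f<n\big\}.
$$
Its closure $L\subset\cC\times\cC$ is irreducible of dimension $2n^2$.

\begin{prop}
There is a maximal Cohen--Macaulay sheaf $\cG$ on the variety $L$ whose restriction to $L^{\rm reg}$ is the structure sheaf.
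\end{prop}

\begin{proof}
We take $\cG=\gr\IC_S$. By Section~\ref{s25} it is Cohen--Macaulay, and over the locus where $X$ is regular it is the structure sheaf of $L^{\rm reg}$. We determine its support.

Over the pairs with distinct eigenvalues, $\widetilde S\to S$ is a finite \'etale cover. Hence $\IC_S$ is a subquotient of $\mathcal H^0\pi_+\cO_{\widetilde S}$, and the support of $\cG$ lies in the set \eqref{estimate}. Let $(X,Y;X',Y')$ annihilate the image of $d\pi$ at $(F,X,F',X')$. This image contains $[\g,X]\times[\g,X']$, so $[X,Y]=[X',Y']=0$. It also contains all pairs $(A,A')$ which preserve $F$ and $F'$ and have the same ordered eigenvalues. Taking $A$ and $A'$ nilpotent shows that $Y$ preserves $F$ and $Y'$ preserves $F'$. Taking them arbitrary then shows that $Y$ and $Y'$ have the same ordered eigenvalues. Consequently the support of $\cG$ is contained in
$$
\Sigma=\{(M,M')\in\cC\times\cC\mid\cyc M=\cyc M'\}.
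$$
By Proposition~\ref{s22}, the fibre of $\Sigma$ over a cycle with $\ell$ distinct points is irreducible of dimension $2n^2-2\ell$. If these points have distinct first coordinates, then $X$ is regular on a non--empty open subset of the fibre. The remaining cycles with $\ell$ distinct points form a set of dimension less than $2\ell$. So the part of $\Sigma$ where $X$ is not regular has dimension less than $2n^2$, and it contains no component of the support of $\cG$. The support is therefore $L$.

Being Cohen--Macaulay, $\cG$ has no embedded components. The ideal of $L$ kills $\cG$ generically and hence everywhere, so $\cG$ is a sheaf on $L$.
\end{proof}

\subsection{}\label{s33}
We now transfer this information to $\cZ$.

\begin{thm}
The variety $\widetilde\cZ$ is Cohen--Macaulay.
\end{thm}

\begin{proof}
The fibre product $L'=\cC^\circ\times_H\cZ$ is smooth over $\cZ$ with irreducible fibres. It is therefore an irreducible reduced closed subvariety of $\cC^\circ\times\cC$ of dimension $2n^2$. It contains the dense subset of $L^{\rm reg}$ where $X$ has distinct eigenvalues. Hence $L'=L\cap(\cC^\circ\times\cC)$ is open in $L$, and $L^{\rm reg}$ is the preimage in $L'$ of the open set
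$$
U_x=\{I\in H\mid x\text{ generates the algebra }R/I\}.
$$
Let $j:\Omega=\cC^\circ\times_H\cZ^\circ\hookrightarrow L'$. The variety $\Omega$ is smooth, and its complement has codimension at least two by Lemma~\ref{s31}. Since $\cG$ is maximal Cohen--Macaulay, $j^*\cG$ is a line bundle and $\cG|_{L'}=j_*j^*\cG$.

This line bundle is trivial over $U_x$. The map $\Omega\to H$ is smooth and surjective with irreducible fibres, so every prime divisor of $\Omega$ lying over $H\setminus U_x$ is the pull--back of a prime divisor of $H$. Thus $j^*\cG$ is the pull--back of a line bundle on $H$. It follows that $j_*\cO_\Omega$ is locally isomorphic to $\cG|_{L'}$ and is maximal Cohen--Macaulay.

Finally, $j_*\cO_\Omega$ is the direct image of the structure sheaf of the normalization of $L'$. This normalization is $\cC^\circ\times_H\widetilde\cZ$, which is smooth and surjective over $\widetilde\cZ$. The Cohen--Macaulay property descends to $\widetilde\cZ$.
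\end{proof}

\subsection{}\label{s34}
The limits mentioned in the introduction are understood as sets.

\begin{defn}
A \emph{smoothing} of $I\in H$ is a morphism $\gamma:(C,0)\to(H,I)$ from a smooth irreducible pointed curve such that $\gamma(c)$ is radical for $c\ne0$. Its \emph{limit} $\lim\gamma\subset\cC$ is the fibre over $0$ of the closure of
$$
\{(c,M)\in C\times\cC\mid c\ne0,\ M\cong R/\gamma(c)\}.
$$
\end{defn}

We have $\lim\gamma\subset\cZ_I$ and $\dim\lim\gamma\le n^2-n$. Over a radical ideal the fibre of $\cZ$ is a single conjugacy class by \eqref{closed}. Any point of $\cZ$ lies on an irreducible curve which meets this dense open part, so $\cZ_I$ is the union of the limits of all smoothings of $I$.

\begin{thm}
For $I\in H$ the following are equivalent.
\begin{enumerate}
\item The sheaf $\cM(V)$ is free at $I$ for every $V$.
\item We have $\dim\cZ_I=n^2-n$.
\item All smoothings of $I$ have the same limit.
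\end{enumerate}
\end{thm}

\begin{proof}
Let $U$ be an affine neighbourhood of $I$ and $\C_I$ the residue field at $I$. From \eqref{isotypic} and \eqref{hartogs} we get
$$
\Tor_1^{\cO(U)}\big(\cO(\tilde p^{-1}U),\C_I\big)\cong\bigoplus_{V\text{ simple}}V^*\otimes\Tor_1^{\cO(U)}\big(\Gamma(U,\cM(V)),\C_I\big).
$$
The sheaves $\cM(V)$ are coherent, so the right hand side vanishes exactly when (1) holds. By the local criterion for flatness, the left hand side vanishes exactly when $\tilde p$ is flat at all points over $I$. As $H$ is smooth and $\widetilde\cZ$ is Cohen--Macaulay, this happens if and only if $\dim\tilde p^{-1}(I)=n^2-n$ (see \cite[Theorems 15.1 and 23.1]{Ma86}). Normalization is finite and surjective, so (1) and (2) are equivalent.

Suppose that they hold and let $\gamma$ be a smoothing. Then $C\times_H\widetilde\cZ$ is flat over $C$ at all points over $0$, and none of its components lies over $0$. Hence $\lim\gamma=\cZ_I$, which proves (3). Conversely, (3) implies that $\cZ_I$ is a single limit. So its dimension is at most $n^2-n$, and equality holds because it contains $q^{-1}(I)$.
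\end{proof}

We call $I$ \emph{good} if it satisfies these conditions.

\begin{cor}
The good ideals form an open subset of $H$, which is stable under the affine transformations of the plane.
\end{cor}

\begin{proof}
The points of $\cZ$ at which the fibre of $p$ has dimension greater than $n^2-n$ form a closed $G$--stable subset. By \eqref{isotypic} we have $(p_*\cO_\cZ)^G=\cO_H$. Thus $p$ is a good quotient by $G$, and it maps this subset onto a closed subset of $H$. The affine transformations act compatibly on $H$, $\cC$ and $\cZ$, which gives the second assertion.
\end{proof}

\section{Triple points and fusion products}\label{sec4}

\subsection{}\label{s41}
In view of Theorem~\ref{s34}, the second theorem of the introduction takes the following form.

\begin{thm}
Let $I\in H_n$.
\begin{enumerate}
\item If $I\not\subset\m_P^3$ for all $P\in\C^2$, then $I$ is good.
\item If $\dim I/\m_PI\ge4$ for some $P\in\C^2$, then $I$ is not good.
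\item All ideals in $H_n$ are good if and only if $n\le5$.
\end{enumerate}
\end{thm}

The ideal $\m_P^3$ has colength six and four generators, so (3) follows from (1) and (2). We prove (1) in Sections~\ref{s42}--\ref{s44} and (2) in Sections~\ref{s45} and~\ref{s46}.

\subsection{}\label{s42}
We begin with the ideals
$$
I_{a,b}=(x^a,x^by,y^2),\qquad a\ge b\ge0,\quad a+b=n.
$$
Besides \eqref{closed} we need one further equation of the fibre.

\begin{lem}
If $(X,Y)\in\cZ_{I_{a,b}}$, then $\rk Y\le b$.
\end{lem}

\begin{proof}
Write $I=I_{a,b}$ and $k=b+1\le n$, and let $U$ be an affine neighbourhood of $I$. The polynomial $\Delta_I$ has degree $b$ in $y_1,\dots,y_n$. By Theorem~\ref{s24} we therefore have an identity
$$
y_1\cdots y_k=\sum_i c_is_i
$$
on the part of $\mathcal X_n$ over $U$, where $s_i\in R^{\otimes n}$ and the functions $c_i\in\cO(U)$ vanish at $I$. After averaging, the $s_i$ are invariant under $S_k\times S_{n-k}$. These invariants are generated by the sums $\sum_{j\le k}f(x_j,y_j)$ and $\sum_{j\le n}f(x_j,y_j)$ with $f\in R$, and the sums of the second kind are functions on $U$. So we may assume that $s_i\in(R^{\otimes k})^{S_k}$.

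Such an element defines an operator $s_i(M)$ on $\bigwedge^kE$ for every $M\in\cC$. We claim that
$$
{\textstyle\bigwedge^k}Y=\sum_ic_i(J)\,s_i(M)\quad\text{for all }(J,M)\in p^{-1}(U),\ M=(X,Y).
$$
If $J$ is radical, both sides are diagonal in the basis of wedge products of joint eigenvectors, and the eigenvalues agree by the identity above. The general case follows by density. For $J=I$ we obtain $\bigwedge^kY=0$.
\end{proof}

\subsection{}\label{s43}
The next estimate, together with \eqref{closed} and Lemma~\ref{s42}, shows that $I_{a,b}$ is good.

\begin{prop}
Let $1\le a\le n$. The set of $(X,Y)\in\cC$ with $X^a=Y^2=0$ and $\dim\ker Y\ge a$ has dimension at most $n^2-n$.
\end{prop}

\begin{proof}
Put $K=\ker Y$ and fix the Jordan types $\kappa$ and $\nu$ of the operators $X_1$ and $X_2$ induced by $X$ on $K$ and $E/K$. We denote the transposed partitions by $\kappa'$ and $\nu'$. The operator $Y$ amounts to an injective $\C[x]$--linear map $E/K\to K$. Hence
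$$
\nu_1\le\kappa_1\le a\le|\kappa|,\qquad|\kappa|+|\nu|=n.
$$
After choosing a complement of $K$, the matrix $X$ has one more block $D\in\Hom(E/K,K)$. The condition $X^a=0$ is the linear equation
$$
\sum_{i=0}^{a-1}X_1^iDX_2^{a-1-i}=0.
$$
Let $\rho$ be the rank of this system. We claim that
\begin{equation}\label{rho}
\rho\ge\kappa_1+\nu_1-a.
\end{equation}
This is clear if $\nu_1=0$. Otherwise let $u$ and $v$ act on $\Hom(E/K,K)$ by composition with $X_1$ and $X_2$. The largest Jordan blocks give a direct summand $\C[u,v]/(u^{\kappa_1},v^{\nu_1})$, on which the system is multiplication by $h=\sum u^iv^{a-1-i}$. For $0\le j<\kappa_1+\nu_1-a$ the element $hu^j$ contains the non--zero monomial $u^{a-\nu_1+j}v^{\nu_1-1}$. These elements have distinct degrees, and \eqref{rho} follows.

We now choose $K$, $X_1$, $X_2$, $D$ and $Y$ in this order. The number of parameters is at most
$$
|\kappa||\nu|+\Big(|\kappa|^2-\sum_t\kappa_t'^2\Big)+\Big(|\nu|^2-\sum_t\nu_t'^2\Big)+\big(|\kappa||\nu|-\rho\big)+\sum_t\kappa'_t\nu'_t.
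$$
With $f(r,s)=r^2-rs+s^2-r-s$, this equals
\begin{equation}\label{count}
n^2-n-\rho-\sum_{t=1}^{\kappa_1}f(\kappa'_t,\nu'_t).
\end{equation}
For integers $r$ and $s$ we have
$$
2\big(f(r,s)-r+2\big)=(r-s)^2+(r-2)^2+(s-1)^2-1\ge0,
$$
since the three squares cannot vanish simultaneously. We apply this for $t\le\nu_1$, and for $\nu_1<t\le\kappa_1$ we use $f(r,0)\ge r-1$. The result is
$$
\sum_{t=1}^{\kappa_1}f(\kappa'_t,\nu'_t)\ge|\kappa|-\kappa_1-\nu_1.
$$
By \eqref{rho}, the number \eqref{count} is at most $n^2-n-(|\kappa|-a)\le n^2-n$.
\end{proof}

\subsection{}\label{s44}
Let $I$ be as in Theorem~\ref{s41}(1). For each point $P$ of its support, $I$ contains an element of order at most two at $P$. After a general linear change of coordinates, $x$ separates these points and the chosen elements keep their order on the vertical lines through them. Then $R/(I,x-c)$ is a quotient of $\C[y]$ of dimension at most two for every $c\in\C$. By Nakayama's lemma, $1$ and $y$ generate $R/I$ as a $\C[x]$--module, so $I$ contains an element $y^2+f(x)y+g(x)$.

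The initial ideal of $I$ for the lexicographic order with $y>x$ thus contains $y^2$ and is one of the good ideals $I_{a,b}$. It lies in the closure of the orbit of $I$ under the torus $(\C^*)^2$. Corollary~\ref{s34} shows that $I$ is good, which proves Theorem~\ref{s41}(1).

\subsection{}\label{s45}
For the second part we construct a large family of modules over $R/\m^3$. Let $\mathcal T$ be the set of pairs $\tau=(Q,\psi)$, where
$$
Q=y^2+\alpha xy+\beta x^2\in R_2,\qquad\psi\in\Hom(R_1,R_2/\C Q).
$$
Using the basis $x^2,xy$ of $R_2/\C Q$ we identify $\mathcal T$ with $\C^6$. Define a graded $R$--module of dimension six by
$$
M(\tau)=\C e\oplus(R_1\oplus\C w)\oplus R_2/\C Q,
$$
where a linear form $l$ acts by
$$
le=l,\qquad l\cdot l'=ll'\quad(l'\in R_1),\qquad lw=\psi(l),
$$
and by zero on the last summand. The basis $e,x,y,w,x^2,xy$ turns $M(\tau)$ into a commuting pair which depends polynomially on $\tau$.

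Let $\Gamma\subset\C^2$ be a set of six points not on a conic and let $J$ be its ideal. Then $R_{\le2}\to R/J$ is bijective, so every cubic form $c$ is congruent modulo $J$ to a unique polynomial of degree at most two. We denote its quadratic part by $\varphi_\Gamma(c)$. The ideals of the sets $t\Gamma$ tend to $\m^3$ as $t\to0$ and define a smoothing $\gamma_\Gamma$ of $\m^3$.

\begin{lem}
For every $Q$ as above, $\lim\gamma_\Gamma$ contains $M(Q,\psi)$, where $\psi(l)=\varphi_\Gamma(lQ)$ modulo $Q$. As $\Gamma$ and $Q$ vary, these pairs $(Q,\psi)$ contain a dense open subset of $\mathcal T$.
\end{lem}

\begin{proof}
Let $(X,Y)$ be the operators on $R/J$. They raise the filtration
$$
\langle1\rangle\subset\langle1,x,y,Q\rangle\subset R/J
$$
by at most one step, and the associated graded module is $M(Q,\psi)$ with $w$ the class of $Q$. Split the filtration and let $g_t$ act on the three summands by $1,t^{-1},t^{-2}$. The pair $g_t(tX,tY)g_t^{-1}$ is isomorphic to the coordinate ring of $t\Gamma$ and tends to $M(Q,\psi)$. This proves the first statement.

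The definition of $\varphi_\Gamma$ makes sense for all $J\in H_6$ with $R_{\le2}\cong R/J$ and gives a morphism from this open set to $\Hom(R_3,R_2)$. Up to sign, its differential at $\m^3$ is the natural map
$$
\Hom_R(\m^3,R/\m^3)\longrightarrow\Hom(R_3,R_2).
$$
This map is onto, since every linear map $\m^3/\m^4\to\m^2/\m^3$ is $R$--linear. As $H_6$ is smooth, the morphism is dominant, and it remains so on the radical ideals. The second statement follows because $l\mapsto lQ$ is injective.
\end{proof}

\subsection{}\label{s46}
Let $n\ge6$, choose distinct points $P_7,\dots,P_n\ne0$ and put
\begin{equation}\label{triple}
I=\m^3\cap\m_{P_7}\cap\dots\cap\m_{P_n},\qquad N(\tau)=M(\tau)\oplus\bigoplus_{i=7}^nR/\m_{P_i}.
\end{equation}
Adding the fixed points $P_i$ to the smoothings of Lemma~\ref{s45}, we see that $N(\tau)\in\cZ_I$ for general $\tau$, and hence for all $\tau$.

\begin{prop}
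The conjugates of the pairs $N(\tau)$, with $\tau$ in any dense open subset of $\mathcal T$, form a set of dimension at least $n^2-n+1$.
\end{prop}

\begin{proof}
Shrinking the open set, we may assume that $\psi$ is never multiplication by a linear form. The socle of $M(\tau)$ is then $R_2/\C Q$.

An endomorphism of $M(\tau)$ is determined by the images of $e$ and $w$. If it kills $e$, then it kills $\m w\subset Re$ and so sends $w$ into the socle. Therefore
$$
\dim\End_RM(\tau)\le6+2,\qquad\dim\End_RN(\tau)\le n+2.
$$
Next suppose that $N(Q',\psi')\cong N(Q,\psi)$, and let $\sigma:M(Q',\psi')\to M(Q,\psi)$ be the induced isomorphism. The quadratic forms annihilating $M(Q,\psi)$ are the multiples of $Q$, so $Q'=Q$. The coefficient $c_0$ of $e$ in $\sigma(e)$ is non--zero, and $\sigma$ acts by $c_0$ on $R_2/\C Q=\m^2e$. Since $\m^2w=0$, we have $\sigma(w)\equiv cw+l_0$ modulo the socle, with $c\in\C$ and $l_0\in R_1$. Applying $l\in R_1$ gives
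$$
c_0\psi'(l)=c\,\psi(l)+ll_0.
$$
Thus $\psi'$ lies in a vector space of dimension three determined by $(Q,\psi)$.

The map $(g,\tau)\mapsto g\cdot N(\tau)$ is defined on a variety of dimension $n^2+6$, and we have shown that its fibres have dimension at most $3+(n+2)$. The proposition follows.
\end{proof}

Hence the ideals \eqref{triple} and their translates are not good. Together with the position of the triple point they form a subset of dimension $2+2(n-6)$ of
$$
\{(I,P)\in H_n\times\C^2\mid\dim I/\m_PI\ge4\}.
$$
By the main theorem of \cite{BCJ24}, this locus is empty for $n<6$ and irreducible of dimension $2n-10$ for $n\ge6$. So our subset is dense in it, and Theorem~\ref{s41}(2) follows from Corollary~\ref{s34}. Part (3) only needs the ideals \eqref{triple}.

\subsection{}\label{s47}
We conclude with fusion products. Let $\mathfrak s=\mathfrak{sl}_{2k}$ and $W=\bigwedge^k\C^{2k}$ with highest weight vector $w_0$. For a set of distinct points $\Gamma=\{P_1,\dots,P_6\}$, the Lie algebra $\mathfrak s\otimes R$ acts on $W^{\otimes6}$ by evaluation at $P_i$ in the $i$--th factor. This module is generated by $w_0^{\otimes6}$, and the degree in $R$ induces a filtration on it. The associated graded module is the fusion product $W^{*\Gamma}$.

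\begin{thm}
There are $k\ge1$ and sets $\Gamma,\Gamma'$ of six points, neither on a conic, such that $W^{*\Gamma}\not\cong W^{*\Gamma'}$.
\end{thm}

\begin{proof}
Let $n=6$. For an ideal $\mathfrak a$ in a graded ring, $\ini\mathfrak a$ denotes the ideal of forms of top degree. Let $\mathfrak a_\Gamma\subset\C[\cC]$ be the ideal of the conjugacy class of the diagonal pair with joint spectrum $\Gamma$. The zero set of $\ini\mathfrak a_\Gamma$ is $G$--stable of dimension $30$ and contains $\lim\gamma_\Gamma$. By Lemma~\ref{s45} and Proposition~\ref{s46}, the union of these zero sets contains a set of dimension at least $31$. So we can choose $\Gamma$ and $\Gamma'$ with $\ini\mathfrak a_\Gamma\ne\ini\mathfrak a_{\Gamma'}$. We show that the fusion products detect this difference when $k$ is large.

Write $\mathfrak s=\mathfrak u\oplus\mathfrak p$, where $\mathfrak p$ is the stabilizer of $\C w_0$ and $\mathfrak u$ is the opposite abelian nilradical, with basis $e_{rs}$, $1\le r,s\le k$. Let $\mathbf U$ be the symmetric algebra of $\mathfrak u\otimes R$, graded by the degree in $R$, and let $\mathfrak b_\Gamma\subset\mathbf U$ be the annihilator of $w_0^{\otimes6}$. Since $\mathfrak p\otimes R$ acts on this vector by scalars, the PBW theorem gives $W^{*\Gamma}\cong\mathbf U/\ini\mathfrak b_\Gamma$ as a $\mathbf U$--module. The highest weight space is a line, so the isomorphism class of $W^{*\Gamma}$ determines $\ini\mathfrak b_\Gamma$.

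Let $\Lambda$ be the exterior algebra on the entries of a $k\times6$ matrix $\xi$ and a $6\times k$ matrix $\eta$, placed in degree zero. We let $G$ act so that the rows of $\xi$ are covectors and the columns of $\eta$ are vectors. Consider the graded homomorphism
$$
\theta:\mathbf U\longrightarrow\mathbf A=(\C[\cC]\otimes\Lambda)^G,\qquad e_{rs}\otimes f\mapsto\big(\xi f(X,Y)\eta\big)_{rs}.
$$
By the first fundamental theorem of invariant theory, $\mathbf A$ is generated by the image of $\theta$ and by $\C[\cC]^G$. At the diagonal pair, $\theta(e_{rs}\otimes f)$ takes the value $\sum_if(P_i)\xi_{ri}\eta_{is}$. For fixed $i$ the elements $\xi_{ri}\eta_{is}$ generate the algebra $\bigoplus_j\bigwedge^j\C^k\otimes\bigwedge^j\C^k$, which is $W$ as a cyclic $\mathfrak u$--module. Hence $\mathfrak b_\Gamma=\theta^{-1}(\mathfrak a_\Gamma\otimes\Lambda)$. We claim that
\begin{equation}\label{initial}
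(\ini\mathfrak a_\Gamma\otimes\Lambda)^G=\theta(\ini\mathfrak b_\Gamma)+\C[\cC]^G_+\mathbf A.
\end{equation}
The right hand side is contained in the left, since invariant functions are constant on the conjugacy class. Conversely, as $G$ is reductive, a homogeneous element of degree $d$ on the left is the component $F_d$ of an invariant $F\in\mathfrak a_\Gamma\otimes\Lambda$ of degree at most $d$. Write $F=\theta(z)+\sum c_j\theta(z_j)$, where the $c_j\in\C[\cC]^G_+$ are homogeneous, $\deg z\le d$ and $\deg c_j+\deg z_j\le d$. Then $z+\sum c_j(\Gamma)z_j$ lies in $\mathfrak b_\Gamma$ and has the same component of degree $d$ as $z$. The image of this component under $\theta$ is congruent to $F_d$ modulo $\C[\cC]^G_+\mathbf A$, and \eqref{initial} is proved.

Thus $W^{*\Gamma}$ determines the $V$--isotypic component of $\ini\mathfrak a_\Gamma$ for each simple $V$ whose dual occurs in $\Lambda$. Every simple $G$--module occurs in $\Lambda$ for large $k$, which completes the proof.
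\end{proof}

\begin{rem}
For $n\ge6$ there is no closed subscheme of $H_n\times\g^2$, flat over $H_n$, whose fibres over radical ideals are the conjugacy classes. Indeed, its fibre over $I$ would be the limit of every smoothing of $I$. So the natural rational map from $H_n$ to the invariant Hilbert scheme of $\g^2$ in the sense of \cite{AB05} is not a morphism, although $H_n$ is the Hilbert scheme of regular $S_n$--orbits in $(\C^2)^n$ by \cite{Ha01}.

Two finer points are not decided here. The dimension count does not single out a representation $V$ for which $\cM(V)$ fails to be locally free. Also, Theorem~\ref{s41} does not say which ideals are good among those that have a triple point but at most three generators at every point; such ideals exist for $n\ge7$.
\end{rem}

\end{document}
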